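\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill \rule{2.3mm}{2.3mm}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{\bf Periodic homogenization of 2D semilinear elliptic systems:
An elementary proof in the maximum norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
This paper is about the Dirichlet problem for the system
$$
\partial_{x_i}\Big(a^{\al\beta}_{ij}(x/\ve)\partial_{x_j}u^\beta
+b_i^\al(x,u)\Big)=b^\al(x,u)
$$
in a planar Lipschitz domain, with bounded measurable periodic coefficients.
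Nefedov and Recke proved that every non-degenerate solution $u_0$ of the
homogenized problem is the uniform limit of locally unique solutions $u_\ve$,
and that $\|u_\ve-u_0\|_\infty=O(\ve^{1/p})$ for all $p>2$ if
$u_0\in W^{2,p_0}$ for some $p_0>2$.

We give a short proof under the same hypotheses, which also yields the rate
$O(\ve^{1/2})$. It consists of a contraction argument in the maximum norm, a
hole-filling estimate and one corrector identity. It needs no $W^{1,p}$
regularity theory, no H-convergence and no smoothing operators.
\end{abstract}

\section{Introduction}

We give a simpler proof of the main theorem of N.~N.~Nefedov and L.~Recke
\cite[Theorem 1.1]{NR}. That theorem describes, for small $\ve>0$, solutions
$u:\Omega\to\R^n$ of
\begin{equation}\label{bvp}
\partial_{x_i}\Big(a^{\al\beta}_{ij}(x/\ve)\partial_{x_j}u^\beta
+b_i^\al(x,u)\Big)=b^\al(x,u)\ \mbox{ in }\Omega,
\qquad u=0\ \mbox{ on }\partial\Omega .
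\end{equation}
The summation convention is in force, with $\al,\beta=1,\ldots,n$ and
$i,j=1,2$. Gradients are $n\times2$ matrices, the divergence acts on rows, and
we write $(a\xi)^\al_i:=a^{\al\beta}_{ij}\xi^\beta_j$ and
$\xi:\eta:=\xi^\al_i\eta^\al_i$. The functions $b_i^\al(x,\cdot)$ and
$b^\al(x,\cdot)$ are of class $C^1$, and the hypotheses are those of \cite{NR}:
\begin{align}
&\Omega\subset\R^2\mbox{ is a bounded Lipschitz domain,}\label{H1}\\
&a^{\al\beta}_{ij}\in L^\infty(\R^2)\mbox{ are $\Z^2$-periodic,}\label{H2}\\
&u\mapsto b_i^\al(\cdot,u)\mbox{ and }u\mapsto b^\al(\cdot,u)
\mbox{ belong to }C^1(\R^n;L^\infty(\Omega)),\label{H3}\\
&\int_{\R^2}a\nabla\vp:\nabla\vp\,dy\ge\kappa\int_{\R^2}|\nabla\vp|^2dy
\ \mbox{ for some $\kappa>0$ and all }\vp\in C_c^\infty(\R^2;\R^n).\label{H4}
\end{align}

Let $e_1,\ldots,e_{2n}$ be the standard basis of $\R^{n\times2}$. The
correctors $v_m\in W^{1,2}_{\rm loc}(\R^2;\R^n)$, which are $\Z^2$-periodic
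with mean value zero, and the constant tensor $\hat a$ are given by
\begin{equation}\label{cell}
\dv\big(a(e_m+\nabla v_m)\big)=0\ \mbox{ in }\R^2,\qquad
\hat ae_m:=\int_{(0,1)^2}a(e_m+\nabla v_m)\,dy .
\end{equation}
Two standard facts belong to this definition \cite[Section 2.2]{Shen}: the
correctors exist and are unique, and \eqref{H4} remains true with $\hat a$ in
place of $a$. The homogenized problem is
\begin{equation}\label{hom}
\partial_{x_i}\Big(\hat a^{\al\beta}_{ij}\partial_{x_j}u^\beta
+b_i^\al(x,u)\Big)=b^\al(x,u)\ \mbox{ in }\Omega,
\qquad u=0\ \mbox{ on }\partial\Omega,
\end{equation}
and its linearization at a solution $u_0$ is
\begin{equation}\label{lin}
\partial_{x_i}\Big(\hat a^{\al\beta}_{ij}\partial_{x_j}w^\beta
+\partial_{u^\beta}b_i^\al(x,u_0)w^\beta\Big)
=\partial_{u^\beta}b^\al(x,u_0)w^\beta\ \mbox{ in }\Omega,
\qquad w=0\ \mbox{ on }\partial\Omega .
\end{equation}
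By a weak solution of \eqref{bvp}, \eqref{hom} or \eqref{lin} we mean an
element of $W_0^{1,2}(\Omega;\R^n)\cap C(\overline\Omega;\R^n)$ which solves
the system in the sense of distributions. The maximum norm is denoted by
$\|\cdot\|_\infty$.

\begin{theorem}\label{main}
Assume \eqref{H1}--\eqref{H4}. Let $u_0$ be a weak solution of \eqref{hom} for
which $w=0$ is the only weak solution of \eqref{lin}.

(i) There are $\ve_0,\delta>0$ such that, for $0<\ve\le\ve_0$, problem
\eqref{bvp} has one and only one weak solution $u_\ve$ in the ball
$\|u-u_0\|_\infty\le\delta$. As $\ve\to0$, we have
$\|u_\ve-u_0\|_\infty\to0$.

(ii) If in addition $u_0\in W^{2,p_0}(\Omega;\R^n)$ for some $p_0>2$, then
$\|u_\ve-u_0\|_\infty=O(\ve^{1/2})$ as $\ve\to0$.
\end{theorem}

Assertion (ii) contains the estimate of \cite{NR}, which is $O(\ve^{1/p})$ for
every $p>2$. We do not claim that the exponent $1/2$ is optimal, and we do not
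treat the separate theorem on mixed boundary conditions in
\cite[Section 4]{NR}.

\begin{remark}[Earlier proofs]\rm
The proof in \cite{NR} takes place in $W_0^{1,p}$ with $p>2$. Since $u_\ve$ is
in general not close to $u_0$ in that space, a generalized implicit function
theorem is applied around $\ve$-dependent approximate solutions, and a second
argument extends the uniqueness to a ball in the maximum norm. There are two
families of approximate solutions, a mollified one for (i) and another one for
(ii). Gr\"oger's $W^{1,p}$ theorem \cite{G} and the linear homogenization
theorem are quoted. In \cite{R3} Recke carries this scheme over to localized
defects and, using Morrey norms, to scalar equations in any dimension. In the
plane the exponents obtained there also stay below $1/2$.

The closest work, and the simplest earlier proof of (i) that we know, is
Recke's paper \cite{R26}. It covers arbitrary H-convergent coefficients
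satisfying the Legendre condition, and its approximate solutions are exact
solutions of linear problems. In the plane it still works in $W_0^{1,p}$ and
quotes the $W^{1,p}$ theory. It takes H-convergence as a hypothesis, and it
gives no rate.
\end{remark}

\begin{remark}[What is simplified]\rm
Our proof differs from these in three ways.

First, the Newton-type iteration of \cite{R26} turns out to be a contraction
in the maximum norm itself, on a fixed ball centred at $u_0$. So the nonlinear
argument uses one norm and no approximate solutions. It gives existence,
uniqueness and the error bound in a single step.

Second, the nonlinear argument now asks only for a uniform H\"older bound
instead of an isomorphism theorem. In the plane such a bound follows from one
test function, and we prove it in full. Gr\"oger's theorem is not needed.

Third, the corrector identity is written once, with an arbitrary field $h$ in
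place of the homogenized gradient. A fixed smooth $h$ gives convergence, which
makes both the mollifier estimates and the linear homogenization theorem
unnecessary. A cut-off of the gradient gives the rate.

Besides the two facts stated after \eqref{cell}, we use only textbook
properties of Sobolev functions, the theorems of Lax--Milgram and
Arzel\`a--Ascoli, the Fredholm alternative and the contraction principle.
\end{remark}

\begin{remark}[Origin of the tools]\rm
The contribution lies in the arrangement; each tool is known.
Theorem \ref{abstract} is a version of the approximation theory for
collectively compact operators and their fixed points \cite{An,At,Kr}, with the
equation written as in \cite{BRR}. Its first step corresponds to the arguments
by contradiction in \cite{NR,R26}. Lemma \ref{hole} is Widman's hole-filling
technique \cite{W}. Lemma \ref{ident} is the usual two-scale computation with
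flux correctors \cite{JKO}, \cite[Chapter 3]{Shen}, which in the plane are
stream functions. A free field in the corrector term appears in \cite{Xu}, and
the approximation of the homogenized gradient by a fixed smooth field goes back
to Murat and Tartar \cite{MT}.
\end{remark}

Section \ref{sec2} contains the fixed point argument. In Section \ref{sec3} we
use it to reduce Theorem \ref{main} to three statements on linear systems,
which we then prove.

\section{An abstract fixed point result}\label{sec2}

Let $X$ and $Y$ be Banach spaces, let $F\in C^1(X;Y)$, and let
$G_\ve:Y\to X$, $\ve\ge0$, be linear operators such that
\begin{align}
&\{G_\ve f:\ \ve\ge0,\ \|f\|_Y\le1\}\mbox{ is relatively compact in }X,
\label{comp}\\
&G_\ve f\to G_0f\mbox{ in $X$ as $\ve\to0$, for each }f\in Y.\label{conv}
\end{align}
By \eqref{comp} the operators $G_\ve$ are compact and uniformly bounded.

\begin{theorem}\label{abstract}
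Let $u_0=G_0F(u_0)$, and let $I-G_0F'(u_0)$ be injective. Then there are
$\ve_0,\delta,M>0$ such that, for $0<\ve\le\ve_0$, the equation $u=G_\ve F(u)$
has one and only one solution $u_\ve$ in the ball $\|u-u_0\|_X\le\delta$, and
\begin{equation}\label{err}
\|u_\ve-u_0\|_X\le2M\,\|(G_\ve-G_0)F(u_0)\|_X .
\end{equation}
\end{theorem}
{\bf Proof }
Put $K_\ve:=G_\ve F'(u_0)$. We claim that, for some $M$, we have
$\|w\|_X\le M\|w-K_\ve w\|_X$ for all $w\in X$ and all small $\ve$. Otherwise
there are $\ve_l\to0$ and unit vectors $w_l$ with $w_l-K_{\ve_l}w_l\to0$. By
\eqref{comp} a subsequence of $K_{\ve_l}w_l$, and hence of $w_l$, converges to
a unit vector $w$. Along this subsequence \eqref{conv} gives
$$
K_{\ve_l}w_l=K_{\ve_l}(w_l-w)+K_{\ve_l}w\to K_0w .
$$
Thus $w=K_0w$, contrary to the injectivity. This proves the claim. By the
Fredholm alternative, $I-K_\ve$ is invertible for small $\ve$, with
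$\|(I-K_\ve)^{-1}\|\le M$.

The solutions of $u=G_\ve F(u)$ are therefore the fixed points of
$$
N_\ve(u):=u-(I-K_\ve)^{-1}\big(u-G_\ve F(u)\big),
$$
and
$$
N_\ve'(u)=(I-K_\ve)^{-1}G_\ve\big(F'(u)-F'(u_0)\big),\qquad
N_\ve(u_0)-u_0=(I-K_\ve)^{-1}(G_\ve-G_0)F(u_0).
$$
Since $F'$ is continuous, there is $\delta>0$, independent of $\ve$, such that
$\|N_\ve'(u)\|\le1/2$ on the ball $\|u-u_0\|_X\le\delta$. On this ball
\begin{equation}\label{self}
\|N_\ve(u)-u_0\|_X\le\tfrac12\|u-u_0\|_X+M\|(G_\ve-G_0)F(u_0)\|_X .
\end{equation}
By \eqref{conv} the last term is at most $\delta/2$ for small $\ve$. Then
$N_\ve$ is a contraction of the ball into itself and has a unique fixed point
$u_\ve$ there. Taking $u=u_\ve$ in \eqref{self} gives \eqref{err}.
\qed

\section{Proof of Theorem \ref{main}}\label{sec3}

We apply Theorem \ref{abstract} with
$$
X:=C(\overline\Omega;\R^n),\qquad Y:=L^\infty(\Omega;\R^{n\times2}).
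$$
Functions on $\Omega$ are extended by zero, $\|\cdot\|_p$ is the $L^p$ norm,
and constants $C$ never depend on $\ve$.

To define $F$, we write the reaction term as a divergence. The operator
$(Jg)(x):=\int_{-\infty}^{x_1}g(t,x_2)\,dt$ is bounded on $L^\infty(\Omega)$,
and $\partial_{x_1}Jg=g$. Put
$$
F(u)^\al_1:=b_1^\al(\cdot,u(\cdot))-Jb^\al(\cdot,u(\cdot)),\qquad
F(u)^\al_2:=b_2^\al(\cdot,u(\cdot)).
$$
By \eqref{H3}, on each ball of $\R^n$ the functions $b_i^\al(x,\cdot)$,
$b^\al(x,\cdot)$ and their derivatives are bounded and uniformly continuous,
uniformly for $x$ outside one null set (consider first $u\in\mathbb{Q}^n$).
Hence the mean value theorem gives $F\in C^1(X;Y)$, with $F'$ obtained by
differentiating $b_i^\al$ and $b^\al$ with respect to $u$.

To define $G_\ve$, put $a_\ve:=a(\cdot/\ve)$ for $\ve>0$ and $a_0:=\hat a$.
These tensors are uniformly bounded and, by scaling, satisfy \eqref{H4} with a
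common constant. For $f\in L^2(\Omega;\R^{n\times2})$ the Lax--Milgram lemma
gives a unique $G_\ve f\in W_0^{1,2}(\Omega;\R^n)$ with
$\dv(a_\ve\nabla G_\ve f+f)=0$ in $\Omega$, and
\begin{equation}\label{energy}
\|G_\ve f\|_2+\|\nabla G_\ve f\|_2\le C\|f\|_2 .
\end{equation}

We shall prove that the $G_\ve$ map $Y$ into $X$ and satisfy \eqref{comp},
that they satisfy \eqref{conv}, and that
\begin{equation}\label{rate}
\|(G_\ve-G_0)f\|_\infty=O(\ve^{1/2})\quad
\mbox{if $f\in Y$ and $G_0f\in W^{2,p_0}(\Omega;\R^n)$ with $p_0>2$.}
\end{equation}
These three statements imply Theorem \ref{main}. Indeed, the weak solutions of
\eqref{bvp}, \eqref{hom} and \eqref{lin} are then precisely the solutions in
$X$ of
$$
u=G_\ve F(u),\qquad u=G_0F(u)\qquad\mbox{and}\qquad w=G_0F'(u_0)w,
$$
respectively. So Theorem \ref{abstract} and \eqref{conv} give (i), and
(ii) follows from \eqref{err} and from \eqref{rate} with $f=F(u_0)$.

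\subsection{Verification of \eqref{comp}}

Let $B_r(x)$ be the open disc with centre $x$ and radius $r$. For $\la\ge0$ put
$$
[f]_\la:=\sup\big\{r^{-\la}\|f\|_{L^2(B_r(x))}:\ x\in\R^2,\ 0<r\le1\big\}.
$$
H\"older's inequality shows that
\begin{equation}\label{Lp}
[f]_\la\le C\|f\|_p\quad\mbox{if }2<p\le\infty\mbox{ and }\la\le1-2/p .
\end{equation}
Morrey's Dirichlet growth theorem \cite[Theorem 7.19]{GT} states that if
$0<\la<1$, $u\in W^{1,2}_{\rm loc}(\R^2;\R^n)$ and $[\nabla u]_\la<\infty$,
then $u$ has a continuous representative, and
\begin{equation}\label{morrey}
|u(x)-u(y)|\le C_\la[\nabla u]_\la\,|x-y|^\la\quad\mbox{for }|x-y|\le1 .
\end{equation}

\begin{lemma}\label{hole}
There are $\la_0\in(0,1/2]$ and $C$ with the following property. Let either
$D=\Omega$ and $u\in W_0^{1,2}(\Omega;\R^n)$, or $D=\R^2$ and
$u\in W^{1,2}_{\rm loc}(\R^2;\R^n)$. If $\dv(a_\ve\nabla u+f)=0$ in $D$ for
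some $\ve\ge0$, then
$$
[\nabla u]_\la\le C\big([\nabla u]_0+[f]_\la\big)
\quad\mbox{for }0<\la\le\la_0 .
$$
\end{lemma}
{\bf Proof }
By \eqref{H1} there is $r_0\in(0,1/4]$ such that every point of
$\partial\Omega$ is the vertex of a cone outside $\Omega$ with height $6r_0$
and a fixed aperture. Take $x\in\R^2$ and $0<r\le r_0$, and write
$B_r:=B_r(x)$ and $T:=B_{4r}\setminus\overline{B_r}$. If $B_{2r}\subset D$, let
$c$ be the mean value of $u$ over $T$. Otherwise let $c:=0$. In both cases
\begin{equation}\label{poinc}
\|u-c\|_{L^2(T)}\le Cr\|\nabla u\|_{L^2(T)} .
\end{equation}
In the first case this is Poincar\'e's inequality. In the second case it is
Poincar\'e's inequality for functions vanishing on a fixed fraction of $T$.
Indeed, either $B_{2r}$ misses $\Omega$, or it contains a boundary point, whose
cone contains a disc of radius comparable to $r$ centred on $\partial B_{3r}$.

Choose $\zeta\in C_c^\infty(B_{2r})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_r$
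and $|\nabla\zeta|\le2/r$. Put $w:=\zeta(u-c)$ and
$g:=(u-c)\otimes\nabla\zeta$, so that $\zeta\nabla u=\nabla w-g$ and
$\nabla(\zeta w)=\zeta(\nabla w+g)$. By the choice of $c$, the function
$\zeta w$ belongs to $W_0^{1,2}(D;\R^n)$. Testing the equation with it gives
$$
\int_{\R^2}\big(a_\ve(\nabla w-g)+\zeta f\big):(\nabla w+g)=0 .
$$
Now \eqref{H4}, applied to $w$, and Young's inequality yield
$\|\nabla w\|_2^2\le C(\|g\|_2^2+\|\zeta f\|_2^2)$. Put
$E(r):=\int_{B_r}|\nabla u|^2$. Since $\nabla w=\nabla u$ on $B_r$ and $g=0$
outside $T$, it follows from \eqref{poinc} that
$$
E(r)\le C_0\big(E(4r)-E(r)+r^{2\la}[f]_\la^2\big),
$$
with $C_0$ independent of $x$, $r$, $\ve$ and $\la\in(0,1/2]$. Add $C_0E(r)$ to
both sides and divide by $(C_0+1)r^{2\la}$. If $\la_0\in(0,1/2]$ is so small
that $q:=16^{\la_0}C_0/(C_0+1)<1$, we get
$$
r^{-2\la}E(r)\le q\,(4r)^{-2\la}E(4r)+[f]_\la^2
\quad\mbox{for }0<r\le r_0,\ 0<\la\le\la_0 .
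$$
For $r_0<r\le1$ we have $r^{-2\la}E(r)\le r_0^{-1}[\nabla u]_0^2$. Iterating
until the radius exceeds $r_0$, we obtain
$r^{-2\la}E(r)\le r_0^{-1}[\nabla u]_0^2+(1-q)^{-1}[f]_\la^2$ for all
$r\in(0,1]$.
\qed

\medskip
Apply the lemma to $u=G_\ve f$. This function vanishes outside the bounded set
$\Omega$, and $[\nabla u]_0\le C\|f\|_2\le C[f]_\la$ by \eqref{energy}. So
\eqref{morrey} gives
\begin{equation}\label{holder}
\|G_\ve f\|_{C^{0,\la}(\overline\Omega)}\le C_\la[f]_\la
\quad\mbox{for }\ve\ge0,\ 0<\la\le\la_0 .
\end{equation}
By \eqref{Lp} with $p=\infty$, the $G_\ve$ map $Y$ into $X$, and \eqref{comp}
follows from the Arzel\`a--Ascoli theorem.

\subsection{A formula for $G_\ve-G_0$}

By \eqref{cell}, each row of $a(e_m+\nabla v_m)-\hat ae_m$ is a periodic,
divergence-free planar field with mean value zero. Its Fourier coefficient at
$k\in\Z^2$ is thus a multiple of $(-k_2,k_1)$. Hence there are periodic stream
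functions $\psi_m\in W^{1,2}_{\rm loc}(\R^2;\R^n)$ with
\begin{equation}\label{stream}
a(e_m+\nabla v_m)-\hat ae_m=\nabla^\perp\psi_m,
\qquad\nabla^\perp:=(-\partial_2,\partial_1).
\end{equation}
Lemma \ref{hole} with $D=\R^2$, $\ve=1$ and $f=ae_m$ gives
$[\nabla v_m]_{\la_0}<\infty$, and then \eqref{stream} gives
$[\nabla\psi_m]_{\la_0}<\infty$. By \eqref{morrey} the periodic functions $v_m$
and $\psi_m$ are bounded. Therefore $V_m:=\ve v_m(\cdot/\ve)$ and
$\Psi_m:=\ve\psi_m(\cdot/\ve)$ satisfy
\begin{equation}\label{small}
|V_m|+|\Psi_m|\le C\ve .
\end{equation}
From now on a repeated index $m$ is summed from $1$ to $2n$.

\begin{lemma}\label{ident}
Let $\ve>0$, $f\in Y$ and $u:=G_0f$. For every $h=h_me_m$ with
$h_m\in W_0^{1,2}(\Omega)\cap L^\infty(\Omega)$ there is
$R\in L^2(\Omega;\R^{n\times2})$ such that
\begin{equation}\label{formula}
(G_\ve-G_0)f=h_mV_m+G_\ve R,\qquad
|R|\le C\big(|\nabla u-h|+\ve|\nabla h|\big)\ \mbox{ a.e. in }\Omega,
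\end{equation}
where $C$ depends on $a$ only.
\end{lemma}
{\bf Proof }
The functions $h_m$, $V_m$ and $\Psi_m$ are bounded and of class $W^{1,2}$ on
$\Omega$. So the product rule applies to them, and $z:=u+h_mV_m$ belongs to
$W_0^{1,2}(\Omega;\R^n)$. By \eqref{stream},
\begin{align*}
a_\ve\nabla z-\hat a\nabla u
&=(a_\ve-\hat a)(\nabla u-h)+h_m\nabla^\perp\Psi_m
+a_\ve(V_m\otimes\nabla h_m)\\
&=\nabla^\perp(h_m\Psi_m)+R,
\end{align*}
where
$$
R:=(a_\ve-\hat a)(\nabla u-h)+a_\ve(V_m\otimes\nabla h_m)
-\Psi_m\otimes\nabla^\perp h_m .
$$
The bound on $R$ follows from \eqref{small}. Since $\dv\nabla^\perp=0$, we have
$\dv(a_\ve\nabla z+f-R)=\dv(\hat a\nabla u+f)=0$. Thus $z=G_\ve(f-R)$, which is
the identity in \eqref{formula}.
\qed

\subsection{Verification of \eqref{conv} and \eqref{rate}}

Let $f\in Y$ and $u:=G_0f$. To prove \eqref{conv}, fix
$h\in C_c^\infty(\Omega;\R^{n\times2})$. Then \eqref{formula}, \eqref{small}
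and \eqref{energy} give
$$
\limsup_{\ve\to0}\|(G_\ve-G_0)f\|_2\le C\|\nabla u-h\|_2 ,
$$
with $C$ independent of $h$. Such $h$ are dense in $L^2$, so $G_\ve f\to G_0f$
in $L^2$. By \eqref{comp} the family $G_\ve f$ is relatively compact in $X$.
Hence it converges to $G_0f$ in $X$ as well.

To prove \eqref{rate}, let $u\in W^{2,p_0}(\Omega;\R^n)$ with $p_0>2$, so that
$\nabla u$ is continuous on $\overline\Omega$. Constants may now depend on $u$.
For $0<\ve\le1$ the field
$$
h(x):=\min\{1,\dist(x,\partial\Omega)/\ve\}\,\nabla u(x)
$$
is admissible in Lemma \ref{ident}. It equals $\nabla u$ outside the strip
$S:=\{x\in\Omega:\dist(x,\partial\Omega)<\ve\}$, and
$$
|R|\le C\big(\mathbf 1_S+\ve|\nabla^2u|\big)\ \mbox{ a.e. in }\Omega .
$$
For all $x\in\R^2$ and $0<r\le1$ we have $|S\cap B_r(x)|\le C\ve r$. For
$r\le\ve$ this is trivial. For $r>\ve$ it holds because
$\partial\Omega\cap B_{2r}(x)$ lies in a fixed finite number of Lipschitz
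graphs, and so can be covered by $Cr/\ve$ discs of radius $\ve$, whose doubles
cover $S\cap B_r(x)$.

Take $\la:=\min\{\la_0,1-2/p_0\}$. Since $\la\le1/2$, we get
$[\mathbf 1_S]_\la\le C\ve^{1/2}$, and \eqref{Lp} gives
$[\nabla^2u]_\la\le C$. Now \eqref{formula}, \eqref{small} and \eqref{holder}
yield
$$
\|(G_\ve-G_0)f\|_\infty\le C\ve+C[R]_\la\le C\ve^{1/2}.
$$
This is \eqref{rate}, and the proof of Theorem \ref{main} is complete.
\qed

\end{document}
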